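\documentclass[10pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\G}{\mathsf{G}}

\title[Gravitating vortices as fixed points]{Twisted and singular gravitating vortices as fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C.-J. Yao's existence and uniqueness theorem for twisted gravitating vortices on a compact Riemann surface of genus greater than $1$, for the whole range of the coupling constant in that theorem. The solutions are the fixed points of a compact map on continuous functions. A lower bound for Green's function yields a fixed point, and Bochner's formula shows that every fixed point has index $+1$, so there is only one. No continuity path is needed. Conical and parabolic singularities are treated directly, without smoothing, and the singular solution is shown to be unique as well. The existence of singular cosmic strings is recovered from the same preliminary lemma.
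\end{abstract}

\maketitle

\setlength{\parskip}{5pt}
\setlength{\parindent}{0pt}

\section{Introduction}

Cosmic strings arise when the Abelian Higgs model is coupled to gravity on a spacetime $\mathbb{R}^{1,1}\times\Sigma$. In the self-dual regime the field equations descend to the surface $\Sigma$, where they are known as the Einstein-Bogomol'nyi equations \cite{CG,Yang}. They are the case $c=0$ of the \emph{gravitating vortex} equations
\begin{equation}\label{eq:GV}
\left\{
\begin{array}{rcl}
iF_h+\frac12(|\bm\phi|_h^2-\tau)\omega&=&0\\[2pt]
\Ric\omega-2\alpha i\partial\bar\partial|\bm\phi|_h^2+\alpha\tau(|\bm\phi|_h^2-\tau)\omega&=&c\,\omega
\end{array}
\right.
\end{equation}
of \'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada \cite{AGG}. The data are a compact Riemann surface $\Sigma$, a holomorphic line bundle $L$ of degree $N$, a holomorphic section $\bm\phi\not\equiv0$, and constants $\tau>0$, $\alpha\geq0$. One solves for a K\"ahler form $\omega$ and a Hermitian metric $h$ on $L$.

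For fixed $\omega$ the first equation was solved by Noguchi, Bradlow and Garc\'ia-Prada \cite{Nog,Brad,GP}, and in the presence of singularities by Baptista and Biswas \cite{BB}. The coupled system on the sphere was solved under a stability condition in \cite{Yang,FPY}. In genus at least $2$, existence and uniqueness for $\alpha$ in an explicit interval were obtained in \cite{AGGP} by the continuity method. More recently, pluripotential theory was used in \cite{AGGPY} to prove uniqueness for \eqref{eq:GV} in positive genus for every $\alpha$, and existence in another range of parameters.

This article concerns Yao's extension \cite{Yao} of the theorem of \cite{AGGP} to the system
\begin{equation}\label{eq:TGV}
\left\{
\begin{array}{rcl}
iF_h+\frac12(|\bm\phi|_h^2-\tau)\omega&=&\eta\\[2pt]
\Ric\omega-2\alpha i\partial\bar\partial|\bm\phi|_h^2+\alpha\tau(|\bm\phi|_h^2-\tau)\omega&=&\tilde c\,\omega+\xi
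\end{array}
\right.
\end{equation}
with twisting terms $\eta\leq0\leq\xi$. His main theorem \cite[Theorem 3.10]{Yao} gives a unique solution for smooth $\eta,\xi$ and $\alpha\in[0,\alpha_*]$, where $\alpha_*$ is defined in \eqref{eq:hyp} below. He deduces existence when $\eta,\xi$ are sums of point masses \cite[Theorem 4.3]{Yao}. His proof starts from a twisted K\"ahler-Einstein metric and a twisted vortex, each found along its own continuity path, and deforms $\alpha$ along a third path. Openness requires inverting a coupled linear system of orders two and four, and closedness requires two-sided bounds for both potentials. The singular solutions are then obtained as limits of smooth ones.

Our aim is to replace all of this by the study of one map $T:C^0(\Sigma)\to C^0(\Sigma)$. Given a conformal factor, we solve the vortex equation and then integrate the second equation of \eqref{eq:TGV} with Green's operator to get a new conformal factor. For $\alpha\leq\alpha_*$ the integrand has a sign, so $T$ takes values in a convex set on which it is compact. This gives existence, with or without singularities. At a fixed point, the Cauchy-Schwarz inequality and Bochner's formula show that $DT$ has no eigenvalue in $[1,\infty)$. Counting indices then gives uniqueness, which in the singular case is not proved in \cite{Yao}.

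Several ingredients come from earlier work. The sign just mentioned is the one used with Green's function in \cite{AGGP,Yao} to estimate solutions; the point here is that it controls $T$ on the whole space. Lemma \ref{lem:curv} is the curvature bound of \cite{FPY,Yao}, and Proposition \ref{prop:eigen} is a scalar substitute for the positivity of the linearized system in \cite{AGGP,Yao}. Solving the vortex equation first is the reduction by stages of \cite{AGGPY}. Uniqueness by an index count is a classical device, cf.\ \cite{Kel}. None of these results is assumed: we use only linear elliptic theory, Bochner's formula, Schauder's fixed point theorem and the Leray-Schauder degree.

The article is organized as follows. Section \ref{sec:vortices} rewrites the system in terms of potentials and solves the vortex equation. Section \ref{sec:main} proves the main theorem (Theorem \ref{thm:main}), and Section \ref{sec:singular} its singular version (Theorem \ref{thm:singular}). Section \ref{sec:EB} recovers the remaining existence theorem of \cite{Yao}, for $\tilde c=0$.

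\section{Potential equations \& Twisted vortices}\label{sec:vortices}

To treat the smooth and singular problems together, we take
\begin{equation}\label{eq:twist}
\xi=\xi'+2\pi\sum_{j=1}^M(1-\beta_j)[q_j],\qquad \eta=\eta'-2\pi\sum_{k=1}^S\alpha_k[r_k].
\end{equation}
Here $\eta'\leq0\leq\xi'$ are smooth real $(1,1)$-forms, $\beta_j\in(0,1)$, $\alpha_k>0$, and the $q_j$ are distinct. The $r_k$ may meet the $q_j$, and the sums may be empty. Fix a constant curvature metric $\omega_0$ and put
\[
\tilde\chi=\chi(\Sigma)-\frac1{2\pi}\int_\Sigma\xi,\qquad
\tilde N=N-\frac1{2\pi}\int_\Sigma\eta,\qquad
\tilde c=\frac{2\pi(\tilde\chi-2\alpha\tau\tilde N)}{\Vol_{\omega_0}}.
\]
Except in Section \ref{sec:EB}, the hypotheses are
\begin{equation}\label{eq:hyp}
g(\Sigma)\geq2,\qquad \tau\frac{\Vol_{\omega_0}}{2\pi}>2\tilde N,\qquad
0\leq\alpha\leq\alpha_*:=\frac{-\tilde\chi}{\tau\big(\tau\frac{\Vol_{\omega_0}}{2\pi}-2\tilde N\big)}.
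\end{equation}
Both \eqref{eq:TGV} and \eqref{eq:hyp} are preserved by the scaling
\begin{equation}\label{eq:scale}
(\omega_0,\omega,h,\tau,\alpha)\longmapsto(s\omega_0,\,s\omega,\,h/s,\,\tau/s,\,s\alpha),\qquad s>0.
\end{equation}
So we may assume $\Vol_{\omega_0}=2\pi$. This is also the standing normalization of \cite{Yao}, and under it $\alpha_*=-\tilde\chi/(\tau(\tau-2\tilde N))$ is the constant that appears there (see also Remark \ref{rem:volume}).

\subsection{Reduction of the current equations}

Let $\Delta$ be the nonnegative Laplacian of $\omega_0$, so that $\Delta u\,\omega_0=-2i\partial\bar\partial u$, and write $\bar u=\frac1{2\pi}\int_\Sigma u\,\omega_0$. Green's operator $\G$ is defined by $\Delta\G u=u-\bar u$ and $\overline{\G u}=0$. Its kernel is bounded below, so there is $C_0>0$ such that
\begin{equation}\label{eq:green}
\G u\geq-C_0\bar u\qquad\text{whenever }u\geq0.
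\end{equation}
For $p>1$ the operators $\G$ and $(\Delta+1)^{-1}$ are bounded from $L^p$ to $W^{2,p}$. The space $W^{2,p}$ embeds in $W^{1,2}$ and in a H\"older space, hence compactly in $C^0$.

Choose $h_0$ with $iF_{h_0}=N\omega_0$, and functions $F_\xi,F_\eta$ of mean zero with
\[
\xi=(\chi(\Sigma)-\tilde\chi)\omega_0+i\partial\bar\partial F_\xi,\qquad \eta=(N-\tilde N)\omega_0+i\partial\bar\partial F_\eta .
\]
Set $Q=e^{-F_\xi}$ and $P=|\bm\phi|^2_{h_0}e^{-F_\eta}$. The function $Q$ is smooth and positive away from the $q_j$, and is $|z|^{2\beta_j-2}$ times a smooth positive function in a coordinate $z$ centered at $q_j$. We fix $p>1$ with $Q\in L^p$. The function $P$ has finitely many zeros, near each of which it is a positive power of $|z|$ times a smooth positive function. In particular $P$ is H\"older continuous, $P\in W^{1,2}$ and $\log P\in L^p$. Since $\eta\leq0$,
\begin{equation}\label{eq:logP}
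\Delta\log P\leq2\tilde N\qquad\text{on }\{P>0\}.
\end{equation}
Let $\Sigma^\circ$ be the complement of the $q_j$ and the zeros of $P$.

\begin{definition}[solutions]\label{def:sol}
A \emph{solution} of \eqref{eq:TGV} is a pair $\omega=\rho\,\omega_0$, $h=h_0e^{f-F_\eta}$, with $f$ and $\log(\rho/Q)$ continuous on $\Sigma$, which satisfies \eqref{eq:TGV} in the sense of currents. The condition $\omega\in[\omega_0]$ means $\bar\rho=1$.
\end{definition}

Write $\Phi=|\bm\phi|_h^2=Pe^f$. We have
\[
iF_h-\eta=\big(\tilde N+\tfrac12\Delta f\big)\omega_0,\qquad \Ric\omega-\xi=\big(\tilde\chi+\tfrac12\Delta\log(\rho/Q)\big)\omega_0,
\]
so \eqref{eq:TGV} is equivalent to
\begin{align}
\Delta f+2\tilde N&=(\tau-\Phi)\rho,\label{eq:V}\\
\Delta\big(\log(\rho/Q)+2\alpha\Phi\big)+2\tilde\chi&=-2(a+\alpha\tau\Phi)\rho,\label{eq:G}
\end{align}
where $a=-\tilde c-\alpha\tau^2=-\tilde\chi-\alpha\tau(\tau-2\tilde N)$. The bound $\alpha\leq\alpha_*$ says exactly that $a\geq0$.

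The right-hand sides lie in $L^p$, so $f$ and $y=\log(\rho/Q)+2\alpha\Phi$ lie in $W^{2,p}$. Hence $f$ and $\log(\rho/Q)$ are H\"older continuous. In the terminology of \cite{Yao}, $\omega$ has a conical singularity of angle $2\pi\beta_j$ at $q_j$, and $h$ has a parabolic singularity of order $2\alpha_k$ at $r_k$. Since $\rho=Q\exp(y-2\alpha Pe^f)$, the system is semilinear in $(f,y)$, and bootstrapping shows that every solution is smooth away from the $q_j$ and $r_k$.

\subsection{Twisted vortices}

We use the method of sub- and supersolutions, as in \cite{KW,Yang}, with $\log(\tau/P)$ as the supersolution.

\begin{lemma}\label{lem:sub}
Let $k\in L^p$, and let $H$ be continuous on $[0,\tau]$ with $H(\tau)=0$. Suppose that $f_-\in W^{2,p}$ satisfies $Pe^{f_-}\leq\tau$ and $\Delta f_-+2\tilde N\leq kH(Pe^{f_-})$. Then there is $f\in W^{2,p}$ with $Pe^f\leq\tau$ and $\Delta f+2\tilde N=kH(Pe^f)$.
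\end{lemma}

\begin{proof}
For $f\in C^0$ let $\hat f=\min\{\max\{f,f_-\},\log(\tau/P)\}$. The map
\[
f\longmapsto(\Delta+1)^{-1}\big(\hat f-2\tilde N+kH(Pe^{\hat f})\big)
\]
is continuous on $C^0$, and its range is bounded in $W^{2,p}$. By Schauder's theorem it has a fixed point, which satisfies
\[
\Delta f+2\tilde N=\hat f-f+kH(Pe^{\hat f}).
\]
On the open set $\{f<f_-\}$ this gives $\Delta(f-f_-)>0$, so $f-f_-$ cannot have a negative minimum. On the open set $\{Pe^f>\tau\}$ it gives $\Delta\log(Pe^f)<0$ by \eqref{eq:logP}, so $Pe^f$ cannot have a maximum greater than $\tau$. Thus $\hat f=f$.
\end{proof}

For $\psi\in C^0$ define $\rho_\psi=Qe^\psi\big/\,\overline{Qe^\psi}\in L^p$.

\begin{proposition}[twisted vortices]\label{prop:vortex}
For each $\psi\in C^0$, equation \eqref{eq:V} with $\rho=\rho_\psi$ has a unique solution $f_\psi\in W^{2,p}$. The function $\Phi_\psi=Pe^{f_\psi}$ satisfies $0\leq\Phi_\psi\leq\tau$, and the map $\psi\mapsto f_\psi$ is $C^1$.
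\end{proposition}

\begin{proof}
Since $\tau>2\tilde N$, there is a constant $b>0$ for which $(\tau-bP)\rho$ has mean $2\tilde N$. Let $f_-=\G((\tau-bP)\rho)-A$, with $A$ so large that $e^{f_-}\leq b$ and $Pe^{f_-}\leq\tau$. Then
\[
\Delta f_-+2\tilde N=(\tau-bP)\rho\leq(\tau-Pe^{f_-})\rho,
\]
and Lemma \ref{lem:sub} with $k=\rho$, $H(s)=\tau-s$ gives a solution with $\Phi\leq\tau$. Two solutions $f,f'$ satisfy
\[
\int_\Sigma\big(|\nabla(f-f')|^2+P\rho\,(e^f-e^{f'})(f-f')\big)\omega_0=0,
\]
so they coincide. The linearization $\Delta+\Phi\rho:W^{2,p}\to L^p$ is injective by the same integration by parts. It is a compact perturbation of $\Delta+1$, hence invertible, and the implicit function theorem gives the last claim.
\end{proof}

\section{Twisted gravitating vortex}\label{sec:main}

Define the $C^1$ map $T:C^0\to C^0$ by
\begin{equation}\label{eq:T}
T\psi=-2\,\G\big((a+\alpha\tau\Phi_\psi)\rho_\psi\big)-2\alpha\Phi_\psi .
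\end{equation}
Integrating \eqref{eq:V} gives $\overline{\Phi_\psi\rho_\psi}=\tau-2\tilde N$, so the argument of $\G$ in \eqref{eq:T} has mean $-\tilde\chi$. Therefore $(\rho_\psi,f_\psi)$ satisfies \eqref{eq:G} if and only if $\psi-T\psi$ is constant. Adding a constant to $\psi$ changes neither $\rho_\psi$ nor $T\psi$. It follows that \emph{the fixed points of $T$ correspond bijectively to the solutions of \eqref{eq:TGV} with $\omega\in[\omega_0]$.}

Point masses in \eqref{eq:twist} are allowed throughout this section, except in Theorem \ref{thm:main}.

\subsection{A priori estimates and Existence}

For $B\geq0$ consider the closed convex set
\[
\mathcal C_B=\{\psi\in C^0:\ \max\psi-\bar\psi\leq B\}.
\]

\begin{proposition}\label{prop:compact}
The range of $T$ lies in $\mathcal C_{B_0}$, where $B_0=2C_0|\tilde\chi|+2\alpha\tau$, and $T(\mathcal C_B)$ is relatively compact for every $B$. In particular, $T$ has a fixed point.
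\end{proposition}

\begin{proof}
Since $a\geq0$ and $0\leq\Phi_\psi\leq\tau$, \eqref{eq:green} gives $T\psi\leq2C_0|\tilde\chi|$, while $\overline{T\psi}=-2\alpha\overline{\Phi_\psi}\geq-2\alpha\tau$. This is the first claim.

Let $\psi\in\mathcal C_B$, and drop the subscript $\psi$. As $\log Q$ has mean zero, Jensen's inequality gives $\overline{Qe^\psi}\geq e^{\bar\psi}$, so $\rho\leq e^BQ$. Hence the first term of \eqref{eq:T} and $f-\bar f=\G((\tau-\Phi)\rho)$ are bounded in $W^{2,p}$, and range over relatively compact subsets of $C^0$. Evaluating $Pe^f\leq\tau$ at a maximum point of $P$ then bounds $\bar f$ from above. So $\Phi=e^{\bar f}Pe^{f-\bar f}$ also ranges over a relatively compact set. This is the second claim, and Schauder's theorem applies to $T:\mathcal C_{B_0}\to\mathcal C_{B_0}$.
\end{proof}

\subsection{Linearization and Uniqueness}

Fix a solution $(\omega,h)$ with $\omega\in[\omega_0]$. In this subsection, norms, gradients and integrals are taken with respect to $\omega$. We write $\Delta_\omega=\rho^{-1}\Delta$ and $\Ric\omega=K\omega$ on $\Sigma^\circ$.

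\begin{lemma}\label{lem:curv}
On $\Sigma^\circ$ we have $K\geq\tilde c+\alpha E$, where $E=(\tau-\Phi)^2+|\nabla\Phi|^2/\Phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:logP} and \eqref{eq:V}, $\Delta_\omega\log\Phi\leq\tau-\Phi$, that is, $\Delta_\omega\Phi\leq\Phi(\tau-\Phi)-|\nabla\Phi|^2/\Phi$. Since $\xi\geq0$, the second equation of \eqref{eq:TGV} gives
\[
K\geq\tilde c+\alpha\tau(\tau-\Phi)-\alpha\Delta_\omega\Phi\geq\tilde c+\alpha E.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:eigen}
Suppose that $DT$ has an eigenvalue $\mu\geq1$ at the fixed point corresponding to $(\omega,h)$. Then there is a nonconstant $v\in W^{2,p}$, with $\Delta_\omega v$ bounded, such that
\begin{equation}\label{eq:reverse}
\int(\Delta_\omega v)^2\leq2\int K|\nabla v|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\dot\psi$ be an eigenfunction, and denote derivatives in this direction by a dot. Then $\dot\rho=w\rho$, where $w$ differs from $\dot\psi$ by a constant and $\int w=0$. Also $\dot\psi$ is not constant, because $DT$ annihilates constants. So $v=\G(w\rho)$ is nonconstant and $\Delta_\omega v=w$.

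Using $\G((\tau-\Phi)\rho)=f-\bar f$, we rewrite \eqref{eq:T} as
\[
T\psi=2\tilde c\,\G\rho+2\alpha\tau(f-\bar f)-2\alpha\Phi .
\]
Differentiating this identity and \eqref{eq:V}, with $\dot\Phi=\Phi\dot f$, we obtain
\[
\mu w=2\tilde c\,v+2\alpha(\tau-\Phi)\dot f+\text{const},\qquad
\Delta_\omega\dot f+\Phi\dot f=(\tau-\Phi)w .
\]
Multiply the first equation by $w$, the second by $\dot f$, and integrate:
\begin{equation}\label{eq:two}
\mu\int w^2=2\tilde c\int|\nabla v|^2+2\alpha I,\qquad
I:=\int(\tau-\Phi)\dot f\,w=\int\big(|\nabla\dot f|^2+\Phi\dot f^2\big).
\end{equation}
The function $(\tau-\Phi)\dot f$ belongs to $C^0\cap W^{1,2}$, so we may integrate by parts once more. By the Cauchy-Schwarz inequality,
\[
I=\int\big\langle(\tau-\Phi)\nabla\dot f-\dot f\,\nabla\Phi,\ \nabla v\big\rangle
\leq\int\big(|\nabla\dot f|^2+\Phi\dot f^2\big)^{1/2}E^{1/2}|\nabla v|
\leq I^{1/2}\Big(\int E|\nabla v|^2\Big)^{1/2}.
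\]
Thus $I\leq\int E|\nabla v|^2$, and \eqref{eq:reverse} follows from \eqref{eq:two} and Lemma \ref{lem:curv}.
\end{proof}

We recall two classical facts. The first is Bochner's formula on a Riemannian surface. For a compactly supported real $1$-form $\sigma$ of class $W^{1,2}$,
\begin{equation}\label{eq:bochner}
\int\big(|d^*\sigma|^2+|d\sigma|^2\big)=2\int\big(|\mathring\nabla\sigma|^2+K|\sigma|^2\big),
\end{equation}
where $\mathring\nabla\sigma$ is the trace-free symmetric part of $\nabla\sigma$. Moreover, $\mathring\nabla dv=0$ if and only if the vector field $\nabla^{1,0}v$ is holomorphic.

The second concerns the Leray-Schauder degree \cite[\S8]{Dei}. Let $T$ be a $C^1$ self-map of a real Banach space which sends bounded sets to relatively compact sets.
\begin{enumerate}
\item[(a)] If the solutions of $\psi=tT\psi$, $t\in[0,1]$, form a bounded set, then $\mathrm{Id}-T$ has degree $1$ on all large balls. If there are finitely many fixed points, this degree is the sum of their indices.
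\item[(b)] A fixed point at which $1$ is not an eigenvalue of $DT$ is isolated. Its index is $(-1)^m$, where $m$ counts the eigenvalues of $DT$ in $(1,\infty)$ with algebraic multiplicity.
\end{enumerate}

\begin{theorem}[Existence and Uniqueness of twisted gravitating vortex]\label{thm:main}
Let $\Sigma$ be a compact Riemann surface with $g(\Sigma)\geq2$, let $\bm\phi\not\equiv0$ be a holomorphic section of $L$, and let $\eta\leq0\leq\xi$ be smooth real $(1,1)$-forms. Suppose that $\tau\Vol_{\omega_0}>4\pi\tilde N$. Then for every $\alpha\in[0,\alpha_*]$ the system \eqref{eq:TGV} has exactly one solution $(\omega,h)$ with $\omega\in[\omega_0]$, and this solution is smooth.
\end{theorem}

\begin{proof}
Existence is Proposition \ref{prop:compact}, and smoothness was noted after Definition \ref{def:sol}.

Suppose that $DT$ has an eigenvalue in $[1,\infty)$ at some fixed point, and let $v$ be given by Proposition \ref{prop:eigen}. Then $v\in W^{2,2}$, since $\omega$ is smooth and $\Delta_\omega v$ is bounded. Comparing \eqref{eq:reverse} with \eqref{eq:bochner} for $\sigma=dv$ shows that $\nabla^{1,0}v$ is holomorphic. It vanishes because $g(\Sigma)\geq2$, so $v$ is constant, a contradiction.

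Every bounded set lies in some $\mathcal C_B$, so $T$ sends it to a relatively compact set. By (b), every fixed point is isolated and has index $+1$. If $\psi=tT\psi$ with $t\in[0,1]$, then $\psi\in\mathcal C_{B_0}$, and so $\psi$ lies in the relatively compact set $[0,1]\cdot T(\mathcal C_{B_0})$. Hence the fixed points are finite in number, and by (a) their number is $1$.
\end{proof}

\begin{remark}\label{rem:volume}
The expression $-\tilde\chi/(\tau(\tau-2\tilde N))$ for $\alpha_*$ in \cite{Yao} has to be read with the normalization $\Vol_{\omega_0}=2\pi$ made there. If it were valid in all volumes, then letting $\tau\downarrow2\tilde N$ and rescaling by \eqref{eq:scale} would give solutions for every $\alpha$. But there is no solution when $\xi=\eta=0$, $N\geq1$, $\tau=1$, $\alpha=10$ and the volume is so large that $\tilde c\geq-1$.

This follows from a gradient estimate in the spirit of \cite{FPY}. Commuting derivatives in the vortex equation shows that the $(1,0)$-form $\sigma=\nabla\bm\phi$ satisfies
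\[
\nabla^*\nabla\sigma=\big(\tfrac32(1-\Phi)-\Phi-K\big)\sigma .
\]
So $K\leq\frac32$ at a maximum of $|\sigma|^2$, which is a constant multiple of $|\nabla\Phi|^2/\Phi$. Lemma \ref{lem:curv} then gives $|\nabla\Phi|^2/\Phi\leq\frac14$ everywhere. On the ball of radius $2$ about a zero of $\bm\phi$ we therefore have $\Phi\leq\frac14$, and $K>4$ by the same lemma. By Bonnet's argument no minimizing geodesic from the center is longer than $\pi/2$. The ball is thus all of $\Sigma$, contradicting the Gauss-Bonnet theorem.
\end{remark}

\section{Singular gravitating vortices}\label{sec:singular}

Proposition \ref{prop:compact} already gives existence when \eqref{eq:twist} has point masses. For uniqueness we only have to justify the use of Bochner's formula. We keep the conventions of the previous subsection.

\begin{lemma}\label{lem:cone}
Let $(\omega,h)$ be a solution, and let $v\in W^{2,p}$ have $\Delta_\omega v$ bounded. If \eqref{eq:reverse} holds, then $v$ is constant.
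\end{lemma}

\begin{proof}
We first check that $|dv|=\rho^{-1/2}|dv|_{\omega_0}$ is bounded. Away from the $q_j$ this holds because $\Delta v$ is locally bounded. Near $q_j$ we have $|\Delta v|\leq C|z|^{2\beta_j-2}\leq C|z|^{\beta_j-2}$. The gradient of Green's function is $O(1/\mathrm{dist})$, so
\[
|dv|_{\omega_0}(z)\leq C+C\int_{\mathbb C}\frac{|x|^{\beta_j-2}}{|z-x|}\,dA(x)=C+C'|z|^{\beta_j-1}\leq C''\rho^{1/2}.
\]
The integral converges since $0<\beta_j<1$, and is evaluated by scaling.

Take logarithmic cut-off functions $0\leq\zeta_n\leq1$, compactly supported in $\Sigma^\circ$, which are eventually $1$ on each compact subset of $\Sigma^\circ$ and satisfy $\int|d\zeta_n|^2\to0$. The last integral is conformally invariant. Apply \eqref{eq:bochner} on $\Sigma^\circ$ to $\sigma=\zeta_n\,dv$. The terms containing $d\zeta_n$ on the left tend to zero because $|dv|$ is bounded. On the right, $K\geq\tilde c$ allows the use of Fatou's lemma. We get
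\[
\int(\Delta_\omega v)^2\geq2\int_{\Sigma^\circ}\big(|\mathring\nabla dv|^2+K|\nabla v|^2\big).
\]
By \eqref{eq:reverse}, the field $\nabla^{1,0}v$ is holomorphic on $\Sigma^\circ$. It is bounded with respect to $\omega\geq C^{-1}\omega_0$, so it extends holomorphically to $\Sigma$ and therefore vanishes.
\end{proof}

\begin{theorem}[Existence and Uniqueness of singular gravitating vortices]\label{thm:singular}
Let $\xi,\eta$ be as in \eqref{eq:twist}, and assume \eqref{eq:hyp}. Then \eqref{eq:TGV} has exactly one solution $(\omega,h)$ with $\omega\in[\omega_0]$. The metric $\omega$ has a conical singularity of angle $2\pi\beta_j$ at each $q_j$, the metric $h$ has a parabolic singularity of order $2\alpha_k$ at each $r_k$, and both are smooth away from these points.
\end{theorem}

\begin{proof}
Existence is Proposition \ref{prop:compact}, and the regularity was established after Definition \ref{def:sol}. By Proposition \ref{prop:eigen} and Lemma \ref{lem:cone}, $DT$ has no eigenvalue in $[1,\infty)$ at a fixed point. The last paragraph of the proof of Theorem \ref{thm:main} now applies without change.
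\end{proof}

The existence statement for $\xi'=\eta'=0$ is \cite[Theorem 4.3]{Yao}.

\section{Singular Einstein-Bogomol'nyi equations}\label{sec:EB}

Finally, let $\Sigma=\mathbb P^1$, $\xi'=\eta'=0$ and $\tilde\chi=2\alpha\tau\tilde N>0$, so that $\tilde c=0$. We drop \eqref{eq:hyp} and leave the volume of $\omega$ free; neither was used in deriving \eqref{eq:V}, \eqref{eq:G} or Lemma \ref{lem:sub}. That lemma lets us run Yang's subsolution argument \cite{Yang} without regularizing the equation, and so reprove \cite[Theorem 5.2]{Yao}.

For $x\in\Sigma$, let $n_x$ be the vanishing order of $\bm\phi$, let $\alpha_x$ be the parabolic weight and let $2\pi\beta_x$ be the cone angle, with $\alpha_x=0$ and $\beta_x=1$ at unmarked points.

\begin{theorem}[Existence of singular cosmic strings]
If $2\alpha\tau(n_x+\alpha_x)+(1-\beta_x)<1$ for every $x\in\Sigma$, then \eqref{eq:TGV} has a solution.
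\end{theorem}

\begin{proof}
The hypothesis says that $k=QP^{-2\alpha\tau}$ lies in $L^p$, after decreasing $p>1$ if necessary. Given \eqref{eq:V}, equation \eqref{eq:G} reads $\Delta(\log(\rho/Q)+2\alpha\Phi-2\alpha\tau f)=0$. We may therefore take $\rho=\lambda Qe^{2\alpha\tau f-2\alpha\Phi}$ for any constant $\lambda>0$, and it remains to solve
\[
\Delta f+2\tilde N=\lambda kH(Pe^f),\qquad H(s)=s^{2\alpha\tau}e^{-2\alpha s}(\tau-s).
\]
Choose a smooth $\theta\geq0$ with mean $2\tilde N$ and compact support in $\Sigma^\circ$. Let $f_-=\G\theta-A$, with $A$ so large that $Pe^{f_-}\leq\tau/2$. The function $kH(Pe^{f_-})$ is positive and continuous on $\Sigma^\circ$. Hence for large $\lambda$ we have $\Delta f_-+2\tilde N=\theta\leq\lambda kH(Pe^{f_-})$, and Lemma \ref{lem:sub} applies.
\end{proof}

\end{document}
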